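\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ALL}{\mathtt{ALL}}
\newcommand{\CI}{\mathtt{CI}}
\newcommand{\HOI}{\mathtt{HOI}}
\newcommand{\NHI}{\mathtt{NHI}}
\newcommand{\fthr}{f_{thr}}
\newcommand{\funi}{f_{uni}}
\newcommand{\flin}{f_{lin}}
\newcommand{\eps}{\varepsilon}

\title{Short Proofs for Robust Decision Aggregation\\ with Second-order Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two experts each observe a binary signal about a binary state, recommend an action, and predict each other's recommendation. Pan, Chen and Kong showed that, for conditionally independent signals, the predictions lower the minimax regret of an aggregator in two settings. For deterministic aggregators and heterogeneous experts, the regret falls from $1/2$ to $1/3$. For random aggregators and homogeneous experts with non-degenerate signals, it falls from $3-2\sqrt2$ to a value between $1/6$ and about $0.1673$. Both upper bounds rest on nonlinear programs solved by computer.

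We give short proofs that can be checked by hand. The bound $1/3$ follows from one inequality for the $2\times2$ table of signals. The second bound follows from $(1-3q)^2\ge0$, applied to a new closed-form aggregator. This aggregator has regret exactly $1/6$, which also closes the gap. The remaining entries of their table of main results take a few more lines each.
\end{abstract}

\section{Introduction}

A farmer must decide whether to sow early or late, and the right choice depends on whether the spring will be warm or cold. She asks two agronomists. One says ``early'' and the other says ``late'', and she knows nothing about the reliability of either. She can, however, ask each of them how likely it is that the other said ``early''. These predictions are called second-order information.

Pan, Chen and Kong~\cite{PCK} determined when such predictions help. They judge an aggregator by its regret, the worst-case loss of accuracy against a benchmark that sees both signals and knows their joint law with the state. Their lower bounds come from small explicit examples. Their upper bounds are harder to verify. The bound $1/3$ divides the information structures into seven cases and gives the resulting nonlinear programs to Mathematica. The bound $0.1673$ concerns an aggregator learned on a grid, and is checked by two programs for each of one hundred grid squares. This leads to our question: \emph{is there a direct reason for these bounds?}

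There is. Both follow from a simple accounting of probability. If the experts often disagree while the state is $0$, then by independence they must also often agree in that state. Since they recommend $1$ only when state $1$ is at least as likely, their wrong recommendations must in turn be offset by mass in state $1$. All these masses have to fit into a total of one.

\subsection{Summary of Results}

We prove the full table of main results of~\cite{PCK}, with its one interval replaced by an exact value.

\begin{theorem}[Main theorem]\label{thm:main}
In every setting of Table~\ref{tab}, the least possible regret is the value shown, and an explicit aggregator attains it.
\end{theorem}

\begin{table}[ht]
\centering
\caption{Minimax regret. ``1st'' uses only the recommendations, and ``2nd'' also uses the predictions. For the entry $1/6$, the earlier result~\cite{PCK} was the interval $[1/6,\,0.1673]$.}\label{tab}
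\medskip
\begin{tabular}{lccccc}
\toprule
 & \multicolumn{2}{c}{Deterministic} & \multicolumn{2}{c}{Random} & \\
Information structures & 1st & 2nd & 1st & 2nd & Section\\
\midrule
General & $1/2$ & $1/2$ & $1/2$ & $1/2$ & \ref{sec:all}\\
Heterogeneous & $1/2$ & $\mathbf{1/3}$ & $1/4$ & $1/4$ & \ref{sec:ci}\\
Homogeneous & $3-2\sqrt2$ & $3-2\sqrt2$ & $3-2\sqrt2$ & $3-2\sqrt2$ & \ref{sec:hoi}\\
Homogeneous, non-degenerate & $3-2\sqrt2$ & $3-2\sqrt2$ & $3-2\sqrt2$ & $\mathbf{1/6}$ & \ref{sec:nhi}\\
\bottomrule
\end{tabular}
\end{table}

The two bold entries are the ones where predictions help, and they are the central results.

\paragraph{Heterogeneous experts.}
When both recommendations vary with the signals, the threshold aggregator of~\cite{PCK} resolves a disagreement in favor of the action on which the experts are less often unanimous. A loss above $1/3$ then contradicts a single product inequality (Lemma~\ref{lem:budget} and Theorem~\ref{thm:thr}). The same inequality gives the upper bounds $1/4$ and $3-2\sqrt2$.

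\paragraph{Homogeneous experts with non-degenerate signals.}
When the experts disagree, their predictions reveal the probability $m$ that an expert recommends $1$. Choosing action $1$ with probability $(2-m)/3$ gives regret $1/6$ (Theorem~\ref{thm:lin}). This rule replaces the two numerically designed aggregators of~\cite{PCK}.

\medskip
The proofs use no computation and no outside theorem. The two central upper bounds are proved in Appendices~\ref{app:lemmas}, \ref{app:thr} and~\ref{app:lin}. We do not treat the extension of~\cite{PCK} to asymmetric utilities.

\subsection{Related Work}

The closest work is~\cite{PCK}, and we know of no other proof of its main results. The model and the threshold, uniform and follow-the-first-expert aggregators come from that paper. So do the hard instances in our lower bounds, up to reparametrization and small changes. Our contributions are the upper-bound arguments and the aggregator of Theorem~\ref{thm:lin}.

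The regret framework is due to Arieli, Babichenko and Smorodinsky~\cite{ABS}, who studied probability forecasts. Guo et al.~\cite{GHHKSY} compute robust aggregators by online learning, the method behind the bound $0.1673$. For binary recommendations, Arieli et al.~\cite{ABTZ} study the random dictator when the marginals are known and the correlation is adversarial, and Huang, Xia and Kong~\cite{HXK} study majority voting among boundedly rational experts. In contrast to these two papers, our aggregator receives peer predictions.

Prelec, Seung and McCoy~\cite{PSM} use peer predictions to select the ``surprisingly popular'' answer. As noted in~\cite{PCK}, the threshold aggregator is a two-expert form of that rule. We also borrow from~\cite{PSM} the observation that ratios of predictions determine the marginal probabilities of the answers. Finally, when the advantage of an action is only known to lie in an interval, it is standard to randomize so as to balance the regret at the two endpoints; see Manski~\cite{Manski}. Our aggregator applies this device to an interval that depends linearly on $m$.

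\section{Problem Statement}\label{sec:setting}

An information structure $\pi$ is a joint law of a state $\omega\in\{0,1\}$ and signals $S=(S_1,S_2)\in\{0,1\}^2$. We write $\mu=\pi(\omega=1)$ and $\nu=1-\mu$. Signals are labeled so that $1$ gives the weakly higher posterior on $\omega=1$; thus $0$ and $1$ are the signals $L$ and $H$ of~\cite{PCK}. Expert $i$ reports a recommendation and a prediction,
\[
a_i=\mathbf 1\{\pi(\omega=1\mid S_i)\ge 1/2\},\qquad p_i=\pi(a_{3-i}=1\mid S_i).
\]
Call her \emph{responsive} if both her signals have positive probability and $a_i=S_i$. Otherwise $a_i$ is almost surely constant.

The family $\ALL$ contains every structure. In $\CI$, the signals are independent given $\omega$. Such a structure is described by $\mu$ and
\[
q_i=\pi(S_i=1\mid\omega=0)\ \le\ r_i=\pi(S_i=1\mid\omega=1),
\]
where the inequality expresses our labeling (take $q_i=r_i$ if a state has probability zero). The homogeneous family $\HOI\subset\CI$ has $q_1=q_2=q$ and $r_1=r_2=r$. In the non-degenerate family $\NHI\subset\HOI$, both experts are also responsive.

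\paragraph{Aggregators and regret.}
An aggregator $f(a_1,a_2,p_1,p_2)\in[0,1]$ gives the probability of taking action $1$. It is \emph{deterministic} if its values lie in $\{0,1\}$, and \emph{first-order} if it ignores $p_1,p_2$. Its loss $L(f,\pi)$ is its probability of missing $\omega$, minus that of a benchmark who picks the likelier state given $S$. Its regret on a family $\mathcal P$ is $L_{\mathcal P}(f)=\sup_{\pi\in\mathcal P}L(f,\pi)$.

\paragraph{The table of signals.}
For each \emph{cell} $s\in\{00,01,10,11\}$, put
\[
u_s=\pi(\omega=1,S=s),\quad v_s=\pi(\omega=0,S=s),\quad P_s=u_s+v_s,\quad d_s=u_s-v_s.
\]
We call $01$ and $10$ the \emph{split cells}. Write $z^\pm=\max\{\pm z,0\}$. A rule that takes action $1$ with probability $f_s$ in cell $s$ has loss
\begin{equation}\label{eq:loss}
\sum_s\bigl(d_s^+(1-f_s)+d_s^-f_s\bigr).
\end{equation}
Let $\ell_i$ be the loss of always following expert $i$. It is the least loss of any rule that depends on $S_i$ alone. Also $\ell_i\le1/2$, since the expert errs with probability at most $1/2$.

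\paragraph{Mirroring.}
The \emph{mirror} of $\pi$ exchanges $0$ and $1$ in the state and in both signals. This preserves $\CI$, $\HOI$ and each $\ell_i$, and it preserves~\eqref{eq:loss} if the actions are exchanged too. It need not preserve responsiveness, because ties go to action $1$. Our upper bounds therefore apply it only to weak inequalities between the numbers above.

\section{Warm-up: General Information Structures}\label{sec:all}

Without independence, it is best simply to follow the first expert. The proof is in Appendix~\ref{app:all}.

\begin{theorem}\label{thm:all}
Every aggregator has $L_{\ALL}(f)\ge1/2$, and the rule $f=a_1$ has regret $1/2$.
\end{theorem}

\section{Heterogeneous Experts}\label{sec:ci}

We turn to $\CI$. The proofs for this section are in Appendix~\ref{app:ci}.

\subsection{Deterministic Aggregators}

We begin with the lower bounds. The first is matched by $f=a_1$.

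\begin{theorem}\label{thm:cidet}
A deterministic first-order aggregator has $L_{\CI}(f)\ge1/2$. Every deterministic aggregator has $L_{\CI}(f)\ge1/3$.
\end{theorem}

The upper bounds need two lemmas. The first records the possible signs in the table.

\begin{lemma}\label{lem:signs}
Let $\pi\in\CI$.
\begin{itemize}
\item[(a)] If both experts are responsive, then $d_{11}\ge\max\{d_{10}^-,d_{01}^-\}$ and $-d_{00}\ge\max\{d_{10}^+,d_{01}^+\}$. In particular, following a unanimous recommendation costs nothing.
\item[(b)] Either $\min\{\ell_1,\ell_2\}=0$ or, after mirroring if necessary, $d_{11}\ge0$ and
\[
\ell_1=\min\{d_{11},d_{10}^-\},\qquad \ell_2=\min\{d_{11},d_{01}^-\}.
\]
\end{itemize}
\end{lemma}

The second is the accounting described in the introduction.

\begin{lemma}\label{lem:budget}
Let $\pi\in\CI$ and $x\ge y\ge0$. Suppose that $d_{11}\ge x$, and that $d_{10}^-$ and $d_{01}^-$ are at least $x$ and $y$ in some order. Then
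\[
P_{11}\ge x,\qquad P_{00}+P_{11}\le1-x-y,\qquad P_{00}(P_{11}-x)\ge2xy.
\]
\end{lemma}

\paragraph{The threshold aggregator.}
The rule $\fthr$ of~\cite{PCK} follows the experts if $a_1=a_2$. Otherwise it takes action $1$ exactly when $p_1+p_2\le1$.

\begin{theorem}\label{thm:thr}
$L_{\CI}(\fthr)=1/3$.
\end{theorem}

For responsive experts, the test $p_1+p_2\le1$ says precisely that $P_{11}\le P_{00}$. Under that condition, Lemma~\ref{lem:budget} leaves no room for $x+y>1/3$.

\subsection{Random Aggregators}

\begin{theorem}\label{thm:cirand}
Every aggregator has $L_{\CI}(f)\ge1/4$.
\end{theorem}

\paragraph{The uniform aggregator.}
The rule $\funi=(a_1+a_2)/2$ follows an expert chosen by a fair coin, so its loss is $(\ell_1+\ell_2)/2$. The two losses cannot both be large.

\begin{theorem}\label{thm:uni}
Every $\pi\in\CI$ satisfies
\begin{equation}\label{eq:root}
\sqrt{2\max\{\ell_1,\ell_2\}}+\sqrt{\min\{\ell_1,\ell_2\}}\le1.
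\end{equation}
Consequently $L_{\CI}(\funi)=1/4$.
\end{theorem}

\section{Homogeneous Experts}\label{sec:hoi}

In $\HOI$ we have $\ell_1=\ell_2$, and~\eqref{eq:root} bounds this number by $(1+\sqrt2)^{-2}=3-2\sqrt2$. Neither predictions nor randomness can improve on this, because the reports may be constant. The proof is in Appendix~\ref{app:hoi}.

\begin{theorem}\label{thm:hoi}
Every aggregator has $L_{\HOI}(f)\ge3-2\sqrt2$, and the rule $f=a_1$ attains this regret.
\end{theorem}

\section{Homogeneous Experts with Non-Degenerate Signals}\label{sec:nhi}

On $\NHI\subset\HOI$, the rule $f=a_1$ still guarantees $3-2\sqrt2$. Doing better takes both predictions and randomness. The proofs for this section are in Appendix~\ref{app:nhi}.

\subsection{Deterministic Aggregators}

\begin{theorem}\label{thm:nhidet}
Every deterministic aggregator has $L_{\NHI}(f)\ge3-2\sqrt2$.
\end{theorem}

\subsection{Random Aggregators}

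\begin{theorem}\label{thm:nhirand}
A first-order aggregator has $L_{\NHI}(f)\ge3-2\sqrt2$. Every aggregator has $L_{\NHI}(f)\ge1/6$.
\end{theorem}

\paragraph{The linear aggregator.}
The rule $\flin$ follows the experts if they agree. Otherwise, let $p^1$ be the prediction of the expert who recommends $1$, and let $p^0$ be that of the other. The rule takes action $1$ with probability
\[
\frac{2-\hat m}{3},\qquad\text{where}\quad \hat m=\frac{p^0}{p^0+1-p^1}.
\]
If the denominator vanishes, set $\hat m=1/2$; this has probability zero in $\NHI$.

\begin{theorem}\label{thm:lin}
$L_{\NHI}(\flin)=1/6$.
\end{theorem}

The statistic $\hat m$ equals $m=\pi(a_i=1)$. The proof shows that, in a split cell, the advantage $d_s$ of action $1$ lies between $-(1+m)/9$ and $(2-m)/9$. The probability $(2-m)/3$ equalizes the losses at these two endpoints.

Together, the theorems of Sections~\ref{sec:all}--\ref{sec:nhi} prove Theorem~\ref{thm:main}.

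\section{Conclusion and Discussion}

We have obtained every value in the main table of~\cite{PCK} by elementary inequalities, and shown that its one undetermined value is $1/6$. In both settings where predictions help, the optimal rule resolves a disagreement by leaning toward the recommendation that is rarer a priori. Exact values for asymmetric utilities, for more experts, or for larger signal spaces are natural next questions.

\appendix

\section{Missing Proofs in Section~\ref{sec:all}}\label{app:all}

Call two structures \emph{twins} if they have the same law of $S$ and both experts are responsive in each. Twins produce the same reports in every cell, so an aggregator acts identically on them.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
With probability $\eps$, let $\omega=S_1=S_2$ be a fair bit. Otherwise draw $S$ uniformly, and set $\omega=S_1\oplus S_2$ in one structure and $\omega=1\oplus S_1\oplus S_2$ in the other. In both, $\pi(\omega=S_i\mid S_i)=(1+\eps)/2$, so they are twins. An aggregator's two error probabilities sum to at least $1-\eps$, while the benchmark errs with probability at most $\eps$ in each. One of the losses is thus at least $(1-3\eps)/2$. Let $\eps\to0$. The upper bound is $\ell_1\le1/2$.
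\end{proof}

\section{Missing Proofs in Section~\ref{sec:ci}}\label{app:ci}

\subsection{Proofs of Theorems~\ref{thm:cidet} and~\ref{thm:cirand}}

Given a law $P=(P_{00},P_{01},P_{10},P_{11})$ of the signals, let $\pi_i$ be the structure with $\omega=S_i$. It is conditionally independent, since $S_i$ is constant given $\omega$, and the benchmark never errs. In each split cell, $\pi_1$ and $\pi_2$ have opposite states. Both experts are responsive under $\pi_1$ if $P_{11}>P_{01}$ and $P_{00}>P_{10}$, and under $\pi_2$ if $P_{11}>P_{10}$ and $P_{00}>P_{01}$. Below, $\eps>0$ tends to zero.

Let $f$ be deterministic and first-order. If $f(1,0)=0$, use $\pi_1$ with $P=(\frac12,0,\frac12-\eps,\eps)$. If $f(1,0)=1$, use $\pi_2$ with $P=(\eps,0,\frac12-\eps,\frac12)$. Either way, $f$ loses $\frac12-\eps$ in cell $10$.

For $P=(\frac13+\eps,0,\frac13-2\eps,\frac13+\eps)$, the structures $\pi_1,\pi_2$ are twins. Any deterministic aggregator loses $\frac13-2\eps$ in cell $10$ under one of them.

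For $P=(\frac14+\eps,\frac14-\eps,\frac14-\eps,\frac14+\eps)$, they are again twins. The two losses of any aggregator sum to at least $P_{01}+P_{10}=\frac12-2\eps$. \qed

\subsection{Proofs of Lemmas~\ref{lem:signs} and~\ref{lem:budget}}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
If $s\le t$ coordinatewise, then independence and $q_i\le r_i$ give $u_sv_t\le v_su_t$. Hence
\begin{equation}\label{eq:mono}
d_s>0>d_t\quad\text{is impossible for }s\le t.
\end{equation}

(a) Responsiveness gives $d_{11}+d_{10}\ge0$ and $d_{11}+d_{01}\ge0$. If $d_{11}<0$, then $d_{10}>0$, contrary to~\eqref{eq:mono}. This proves the first inequality. The second follows in the same way from $d_{00}+d_{01}\le0$ and $d_{00}+d_{10}\le0$.

(b) By~\eqref{eq:mono}, the rule that takes action $1$ in cell $t$ exactly when $d_s>0$ for some $s\le t$ has zero loss. It is a monotone Boolean function of two bits, so it depends on at most one signal, or it is AND, or it is OR. In the first case some $\ell_i$ is zero. Otherwise, after mirroring, it is AND, so $d_{11}\ge0\ge d_{10},d_{01},d_{00}$. A rule based on $S_1$ then loses nothing by taking action $0$ at $S_1=0$. At $S_1=1$ it loses $d_{11}$ or $d_{10}^-$, according to its action. This gives $\ell_1$, and $\ell_2$ is symmetric.
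\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:budget}]
Since $v_s\ge d_s^-$, we have $P_{10}+P_{01}\ge x+y$ and $v_{10}v_{01}\ge xy$. Also $P_{11}-x\ge P_{11}-d_{11}=2v_{11}\ge0$. By independence in state $0$,
\[
P_{00}(P_{11}-x)\ge2v_{00}v_{11}=2v_{10}v_{01}\ge2xy.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:thr}}\label{app:thr}

By Theorem~\ref{thm:cidet}, it suffices to show that $L(\fthr,\pi)\le1/3$ for each $\pi\in\CI$.

\paragraph{Case 1: both experts are responsive.}
In a split cell $s$ with $P_s>0$, the two predictions are $P_{11}/(P_{11}+P_s)$ and $P_s/(P_s+P_{00})$. Therefore
\[
p_1+p_2-1=\frac{P_s}{P_s+P_{00}}-\frac{P_s}{P_s+P_{11}}.
\]
So $\fthr$ takes action $1$ in the split cells if $P_{11}\le P_{00}$, and action $0$ otherwise. Mirroring exchanges the two inequalities of Lemma~\ref{lem:signs}(a), so we may assume that $P_{11}\le P_{00}$ and that the action is $1$.

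Let $x\ge y$ be the numbers $d_{10}^-,d_{01}^-$ in decreasing order. By Lemma~\ref{lem:signs}(a), the loss is $R=x+y$, and Lemma~\ref{lem:budget} applies. Suppose $R>1/3$. Then $P_{00}+P_{11}\le1-R<2R$. Hence $P_{11}=R-e$ for some $e>0$, and $P_{00}<R+e$. As $y-e=P_{11}-x\ge0$, we get
\[
2xy\le P_{00}(P_{11}-x)\le(R+e)(y-e)=Ry-e(x+e)<Ry\le2xy,
\]
a contradiction.

\paragraph{Case 2: one recommendation, say $a_2$, is constant.}
Then $p_1=a_2$, and we check that $\fthr$ follows expert $1$ in a disagreement. If $a_2=0$, then $p_1+p_2\le1$, and the action is $1$. If $a_2=1$, then $\mu\ge1/2$, so expert $1$ sometimes recommends $1$, and hence $\pi(a_1=1\mid\omega=1)>0$. Thus $p_2\ge\frac12\pi(a_1=1\mid\omega=1)>0$, so $p_1+p_2>1$, and the action is $0$.

The loss is therefore $\ell_1$, and $\ell_1\le\ell_2$ because $a_2$ is a constant rule. By Lemma~\ref{lem:signs}(b), either $\ell_1=0$ or three different cells each have probability at least $\ell_1$. So $\ell_1\le1/3$. \qed

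\subsection{Proof of Theorem~\ref{thm:uni}}

Let $x\ge y$ be the numbers $\ell_1,\ell_2$ in decreasing order. If $y=0$, then~\eqref{eq:root} is the bound $x\le1/2$. Otherwise Lemma~\ref{lem:signs}(b) lets us apply Lemma~\ref{lem:budget}, and the AM--GM inequality gives
\[
1\ge2x+y+P_{00}+(P_{11}-x)\ge2x+y+2\sqrt{2xy}=(\sqrt{2x}+\sqrt y)^2.
\]
This proves~\eqref{eq:root}. Since $2\sqrt{2xy}\ge y$, squaring~\eqref{eq:root} gives $(x+y)/2\le1/4$. Theorem~\ref{thm:cirand} supplies the matching lower bound. \qed

\section{Missing Proofs in Section~\ref{sec:hoi}}\label{app:hoi}

The homogeneous lower bounds use one family of structures. For $q,\nu\in(0,1)$, let $\sigma(q,\nu)\in\HOI$ have the given $q$ and $\nu$, and $r=1$. Each split cell has probability $\nu q(1-q)$ and occurs only in state $0$. The structure is in $\NHI$ if $\mu\ge\nu q$, and its mirror is in $\NHI$ if $\mu>\nu q$.

Put $\theta=\sqrt2-1$, so that $\theta^2=3-2\sqrt2=1-2\theta$ and $1-\theta=\sqrt2\,\theta$. Let $\sigma^*=\sigma(\theta,1/\sqrt2)$. It has $\mu=\nu q=\theta/\sqrt2$ and
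\[
d_{11}=-d_{10}=-d_{01}=P_{10}=P_{01}=\theta^2.
\]

\begin{proof}[Proof of Theorem~\ref{thm:hoi}]
The upper bound is~\eqref{eq:root} with $\ell_1=\ell_2$. Under $\sigma^*$, either action at $S_1=1$ loses $\theta^2$, so $\ell_1\ge\theta^2$. In the mirror of $\sigma^*$, the tie falls on signal $0$, and both experts always recommend $1$. The reports are then constant, so every aggregator loses at least $\ell_1\ge\theta^2$.
\end{proof}

\section{Missing Proofs in Section~\ref{sec:nhi}}\label{app:nhi}

\subsection{Proof of Theorem~\ref{thm:nhidet}}

In $\HOI$, the law of $S$ is determined by the first two moments of $Z=\pi(S_i=1\mid\omega)$. Under $\sigma^*$, the variable $Z$ has mean $m=1-\theta$. It equals $m+\theta$ with probability $\theta/\sqrt2$ and $m-\theta^2$ with probability $1/\sqrt2$. Reflecting $Z$ about its mean preserves both moments, and gives the structure $\tau$ with
\[
\mu=1/\sqrt2,\qquad \nu=\theta/\sqrt2,\qquad r=m+\theta^2,\qquad q=m-\theta=\theta^2.
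\]
Here $\mu r>\nu q$ and $\mu(1-r)=\theta^2<\sqrt2\,\theta^2=\nu(1-q)$. So $\tau\in\NHI$ is a twin of $\sigma^*$. Under $\tau$, each split cell has $P_s=\theta^2$ and $v_s=\sqrt2\,\theta^4$. Thus $d_s=\theta^2-2\sqrt2\,\theta^4\ge\theta^2/2$, because $4\sqrt2\,\theta^2=12\sqrt2-16<1$.

An aggregator that takes action $1$ in some split cell loses at least $\theta^2$ under $\sigma^*$. One that takes action $0$ in both loses at least $\theta^2$ under $\tau$. \qed

\subsection{Proof of Theorem~\ref{thm:nhirand}}

Suppose $\nu(1+q)<1$, so that $\sigma(q,\nu)$ and its mirror both lie in $\NHI$. Their split cells have equal probabilities and opposite states. An aggregator that acts identically on the two therefore loses at least $\nu q(1-q)$ on one of them.

A first-order aggregator always acts identically on them. Taking $q=\theta$ and $\nu\uparrow1/\sqrt2$ gives the bound $\theta^2$.

For a general aggregator, take $q<1/3$ and $\nu=1/(2(1-q))$, which satisfy $\nu(1+q)<1$. Each signal is now a fair bit, so $P_{00}=P_{11}$, and the structure is a twin of its mirror. The bound is $q/2$, which tends to $1/6$ as $q\uparrow1/3$. \qed

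\subsection{Proof of Theorem~\ref{thm:lin}}\label{app:lin}

Let $\pi\in\NHI$ and $m=\pi(S_i=1)=\mu r+\nu q$. By Lemma~\ref{lem:signs}(a), only the split cells contribute to the loss. They have the same probability $c$, which we may assume positive, and the same advantage
\[
d=\mu r(1-r)-\nu q(1-q).
\]
In either of them, $p^0=c/(1-m)$ and $1-p^1=c/m$. Hence $\hat m=m$.

An expert with signal $1$ recommends $1$, so $\mu\ge\mu r\ge\nu q$. It follows that
\[
1+m=\nu+\mu+\mu r+\nu q\ \ge\ \nu(1+3q)\ \ge\ 9\nu q(1-q)\ \ge\ 9d^-,
\]
where the middle inequality is $\nu(1-3q)^2\ge0$. An expert with signal $0$ recommends $0$, so $\nu\ge\nu(1-q)\ge\mu(1-r)$, and the mirrored calculation gives $2-m\ge9d^+$. At most one of $d^-,d^+$ is nonzero, so by~\eqref{eq:loss},
\[
L(\flin,\pi)=2\left(\frac{2-m}{3}\,d^-+\frac{1+m}{3}\,d^+\right)\le\frac{2(1+m)(2-m)}{27}\le\frac{2}{27}\cdot\frac94=\frac16.
\]
Theorem~\ref{thm:nhirand} supplies the matching lower bound. \qed

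\end{document}
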